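\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\stp}{\mathsf{stop}}

\title{Robust Markov Decision Processes:\\ Geometric Convexity in Place of Rectangularity}
\author{Claude}
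\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study robust Markov Decision Processes (MDPs) in which the uncertainty is coupled across states. The general problem is undecidable, and the coupled models that dynamic programming can solve are known to be equivalent to their rectangular hulls. We identify a different source of tractability. Call an uncertainty set \emph{geometric} if, for any two of its points, it contains a point lying below their entrywise geometric mean; missing probability goes to an absorbing failure state. For these sets we prove that strong duality holds, that a stationary policy is optimal among all history-dependent policies, and that such a policy solves an explicit concave program. This gives a polynomial-time algorithm with no restriction on the dimension of the set, its diameter or the discount factor. It applies to joint maximum likelihood confidence regions of any radius whenever failure is not excluded a priori. The condition is also necessary: for any other compact set of positive parameters, duality fails, stationary policies lose an unbounded factor, and policy evaluation over independent copies of the set is NP-hard. Finally, the same program gives approximation algorithms for ordinary convex uncertainty sets, with constants that cannot be improved unless $\mathrm{P}=\mathrm{NP}$.
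\end{abstract}

\section{Introduction.}\label{sec:intro}
A Markov Decision Process (MDP) has a finite set of states $\X$, a finite set of actions $\A$, rewards $r_{sa}\in[0,1]$, a transition kernel $P=(P_{sas'})$ and a discount factor $\lambda\in(0,1)$ \cite{Puterman}. We write $S=|\X|$. We allow the rows of $P$ to sum to less than one. The remaining probability leads to a \emph{failure state} $\dagger\notin\X$, which is absorbing and gives no reward. The mortality state in the healthcare model of \cite{GG} is of this kind, as is the fail state often assumed in robust reinforcement learning \cite{Panaganti}. We fix the initial state $s_0$; an initial distribution can be modeled with one additional state. Let $\Pi^G$ be the set of randomized history-dependent policies and $\Pi$ the subset of stationary policies. The return of a policy is
\[
R(\pi,P)=\E^{\pi,P}\Big[\sum_{t=0}^\infty\lambda^t r_{s_ta_t}\Big].
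\]
In a robust MDP the kernel is fixed over time, but it is only known to lie in a compact \emph{uncertainty set} $\PP$. The \emph{policy evaluation problem} and the \emph{policy improvement problem} are
\begin{equation}\label{eq:PI}
z(\pi)=\min_{P\in\PP}R(\pi,P),\qquad z^*=\sup_{\pi\in\Pi^G}z(\pi).
\end{equation}
A decision maker who is told the kernel can guarantee $\bar z=\min_{P\in\PP}\max_{\pi\in\Pi^G}R(\pi,P)$, and $z^*\le\bar z$.

When $\PP$ is convex and \emph{rectangular}, that is, a product over states or over state-action pairs, dynamic programming solves \eqref{eq:PI}, a stationary policy is optimal, and $z^*=\bar z$ \cite{Iyengar,Nilim,WKR}. However, the sets produced by data are not rectangular. Wiesemann, Kuhn and Rustem \cite{WKR} derive a confidence region from the likelihood of the observed transitions, and then pass to a rectangular set containing it. This lets the adversary spend the entire statistical error budget at every state simultaneously.

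Several models have been designed to avoid this loss. The $k$-rectangular sets of \cite{MMX} require a finite horizon and a decision maker who observes the realized parameters. Goyal and Grand-Cl\'ement \cite{GG}, building on \cite{Goh}, write each row of $P$ as a mixture of $r$ common factors. They obtain strong duality and an efficient algorithm when the factors vary independently ($r$-rectangularity). Grand-Cl\'ement, Si and Wang \cite{GSW} later showed that the models compatible with dynamic programming, including this one, have the same worst-case values as their rectangular hulls.

Outside these models the known results are mostly negative. Policy evaluation is strongly NP-hard for polytopes \cite{WKR}. Suilen and P\'erez \cite{SP} prove that comparing $z^*$ with a threshold is undecidable, and that optimal policies may need infinite memory even when $\PP$ is a segment. The methods of \cite{LKS} are restricted to stationary policies, and either take time exponential in the dimension or have an error that grows with the distance from rectangularity. A dual formulation for evaluating policies over $\ell_p$ balls is given in \cite{Kumar}. Duality can be restored by letting the adversary choose a prior on $\PP$ \cite{LZ}, or, for the average reward, when the kernel can be learned \cite{WS}. If only the rewards are uncertain, coupling is harmless, because the return is then linear in the uncertain parameters \cite{Gadot}.

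We return to the question behind \cite{GG}: can transition uncertainty be coupled across states, in a way that changes the robust value, while keeping duality, stationary optimal policies and an efficient algorithm?

\medskip
\noindent\textbf{Our Contributions.} We answer this question with a condition on geometric means of kernels.

\medskip
\noindent\textbf{Generality of the model.} We introduce \emph{geometric} uncertainty sets. They include joint likelihood regions in which failure is a possible outcome, arbitrary convex constraints on hazard rates, and ties or orderings between transition probabilities. Parameters may be shared by any number of states. The robust value can be exponentially larger than that of the rectangular hull.

\medskip
\noindent\textbf{Min-max duality.} For every geometric set, $z^*=\bar z$ and a stationary policy is optimal in $\Pi^G$ (Theorem \ref{th:duality}).

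\medskip
\noindent\textbf{Optimal robust policy.} The number $\log z^*$ is the value of a concave program over a flow polytope. A policy with relative error $\epsilon$ can be computed in time polynomial in the input length and $\log(1/\epsilon)$, with $\lambda$ written in binary (Theorem \ref{th:algo}). We know of no earlier class of transition uncertainty, not equivalent to a rectangular one, for which this holds in general MDPs with no restriction on the dimension or the diameter of the set.

\medskip
\noindent\textbf{Necessity.} A compact set of positive parameters gives strong duality in every MDP that it drives if and only if it is geometric. The same holds for the optimality of stationary policies. Every other such set leads to an NP-hard evaluation problem (Theorem \ref{th:converse}).

\medskip
\noindent\textbf{Optimal approximation of convex sets.} Consider any polytope of kernels, with or without failure, in which each probability is known up to a factor $\kappa$. We compute a stationary policy whose certified worst-case return is, up to a factor $1-\epsilon$, at least the optimal robust value for the discount factor $\lambda/\sigma(\kappa)$. Here $\sigma(\kappa)\le\exp((\log\kappa)^2/8)$ is Specht's ratio. The rectangular hull needs the constant $\kappa$, and any constant below $\sigma(\kappa)$ is NP-hard to achieve (Theorem \ref{th:specht}). For total variation balls with coupled radii that allow failure, we approximate the optimal loss within $e/(e-1)$, which is again optimal (Theorem \ref{th:tv}).

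\medskip
Our tools have a long history. Convexity in logarithmic coordinates underlies Kingman's theorem on the spectral radius \cite{Kingman} and geometric programming \cite{DPZ}, which \cite{Cubuktepe} uses to relax parameter synthesis in MDPs. The closest special case of our duality theorem comes from search theory. There the probability that a moving target escapes detection is convex in the search effort \cite{Brown}, and the resulting game has a saddle point \cite{Hohzaki}. The formula of Section \ref{sec:PE}, for a single known kernel, is a discounted relative of the Donsker--Varadhan type formula of Anantharam and Borkar \cite{AB}, and it uses the reward-weighted trajectories of \cite{TS}.

\section{Geometric uncertainty set.}\label{sec:model}
Products, powers, logarithms, minima and inequalities of vectors are taken entrywise, except that $w^n=\prod_kw_k^{n_k}$ when the exponent $n$ is a vector. Let $\W\subseteq[0,1]^m$ be nonempty and compact. An MDP is \emph{driven by} $\W$ if $\PP=\{P^w: w\in\W\}$, where
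\begin{equation}\label{eq:model}
P^w_{sas'}=\sum_{k=0}^m u^k_{sas'}\,w_k,\qquad w_0=1.
\end{equation}
The coefficients $u^k_{sas'}\ge0$ are known, and we require $\sum_{s'\in\X}P^w_{sas'}\le1$ for all $w\in\W$. We write $R(\pi,w)$ for $R(\pi,P^w)$, and we add a subscript $\lambda$ to $R$, $z$, $z^*$ and $\bar z$ when the discount factor varies.

Every uncertainty set has the form \eqref{eq:model}, with one parameter for each entry of the kernel. So does the factor model $P_{sas'}=\sum_iu^i_{sa}w_{is'}$ of \cite{GG}, with any coupling between the factors. So does a system $s_{t+1}=f(s_t,a_t,\omega_t)$ whose noise has the same unknown law in every period.

\begin{lemma}\label{lem:poly}
For every $\pi\in\Pi^G$ we have $R_\lambda(\pi,w)=\sum_t\lambda^tQ_t(w)$, where $Q_t$ is a polynomial of degree at most $t$ with nonnegative coefficients that do not depend on $\lambda$. In particular, if $c\ge1$ and $w\le c\,w'$, then $R_{\lambda/c}(\pi,w)\le R_\lambda(\pi,w')$.
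\end{lemma}
\begin{proof}
The expected reward in period $t$ is a sum over the histories that avoid $\dagger$. Each term is a product of a reward, some action probabilities, and $t$ entries of $P^w$.
\end{proof}

Taking $c=1$ shows that the adversary always prefers smaller parameters.

\begin{definition}\label{def:geo}
The set $\W$ is \emph{geometric} if for all $w,w'\in\W$ there is $w''\in\W$ with $w''\le\sqrt{ww'}$.
\end{definition}

Our main example is the following. The parameters form factors $w_i=(w_{i\omega})_{\omega\in\Omega}$, where $\Omega$ is a finite set of outcomes. Factor $i$ fails with probability $w_{i\dagger}=1-\sum_{\omega\in\Omega}w_{i\omega}\ge0$. Suppose that outcome $\omega\in\Omega\cup\{\dagger\}$ of factor $i$ has been observed $N_{i\omega}$ times. The \emph{likelihood region} of radius $\delta>0$ is
\begin{equation}\label{eq:lik}
\W_\delta=\{w:\ \ell(w)\ge\ell^*-\delta\},\qquad \ell(w)=\sum_i\sum_{\omega\in\Omega\cup\{\dagger\}}N_{i\omega}\log w_{i\omega},\qquad \ell^*=\max\ell,
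\end{equation}
with $0\log0=0$. With one factor for each state-action pair and $\Omega=\X$, this is the confidence region of \cite{WKR} for an MDP on $\X\cup\{\dagger\}$ in which no transition out of $\X$ is excluded a priori.

\begin{proposition}\label{prop:examples}
The following sets contain $\sqrt{ww'}$ whenever they contain $w$ and $w'$. Hence they are geometric, and so are their products and nonempty intersections.
\begin{enumerate}
\item The likelihood region $\W_\delta$, for every $\delta$.
\item The set $\{\hat w e^{-h}:h\in\HH\}$, for $\hat w\in[0,1]^m$ and any compact convex set $\HH\subseteq\R^m_+$ of hazard rates.
\item The set $\{w\in[0,1]^m: w^n\le c\,w^{n'}\}$, for $n,n'\in\N^m$ and $c>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $w''=\sqrt{ww'}$. By the Cauchy--Schwarz inequality, $\sum_{\omega\in\Omega\cup\{\dagger\}}\sqrt{w_{i\omega}w'_{i\omega}}\le1$. Thus $w''_{i\dagger}\ge\sqrt{w_{i\dagger}w'_{i\dagger}}$, and $\ell(w'')\ge(\ell(w)+\ell(w'))/2$. This proves the first claim. The second is the convexity of $\HH$. For the third, multiply the inequalities for $w$ and $w'$ and take square roots.
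\end{proof}

The third item expresses ties and orderings between probabilities, bounds on their ratios, and monotone likelihood ratios across states. It also expresses relations $w_k=w_iw_j$, so kernels that are products of uncertain factors are covered.

\begin{remark}\label{rem:failure}
The possibility of failure matters. The geometric mean of two distinct probability vectors has mass less than one, so a geometric set of probability vectors on $\Omega$ is a single point. In particular, neither of the geometric and the $r$-rectangular classes contains the other. Convex sets without failure are treated in Section \ref{sec:specht}.
\end{remark}

\noindent\textbf{Positive parameters.} Let $\W$ be geometric, and let $Z$ be the set of coordinates that vanish somewhere on $\W$. Applying Definition \ref{def:geo} finitely many times gives $w^{(0)}\in\W$ that vanishes on all of $Z$. Given $w\in\W$, choose $w^{(j+1)}\in\W$ below $\sqrt{ww^{(j)}}$. Any limit point of this sequence vanishes on $Z$ and lies below $w$. By Lemma \ref{lem:poly}, we may therefore restrict $\W$ to the points that vanish on $Z$ and delete these coordinates. From now on we assume that geometric sets lie in $(0,1]^m$. For any compact $\W\subseteq(0,1]^m$, the set
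\[
\XX=\{x\in\R^m:\ x\ge\log w\text{ for some }w\in\W\}
\]
is closed. Definition \ref{def:geo} says that $\XX$ is midpoint convex. Hence \emph{$\W$ is geometric if and only if $\XX$ is convex.}

\medskip
Unlike $r$-rectangular sets, geometric sets are not equivalent to their rectangular hulls.

\begin{example}\label{ex:gap}
In state $s_0$, action $i\in\{1,\dots,m\}$ leads to state $i$. From there the process reaches a goal with probability $w_i$ and otherwise fails. The only reward is a single payment of $1$ at the goal. Each state $i$ has been observed $N$ times with no failure, and $\delta=m$. Then $\W_\delta=\{w\in[0,1]^m:\prod_iw_i\ge e^{-m/N}\}$. The uniform policy guarantees $\lambda^2e^{-1/N}$, by the inequality of arithmetic and geometric means. Over the rectangular hull, every policy has value $\lambda^2e^{-m/N}$. For $m\ge 2N$, add an action with known success probability $2e^{-m/N}$. The rectangular model then selects this action, whose return is smaller than $z^*$ by a factor exponential in $m/N$. The robust maximum principle of \cite{GG} also fails, since no single $w$ is worst from every state.
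\end{example}

For the running time we use the following assumption. It replaces the linear minimization over each factor that is assumed in \cite{GG}.

\begin{assumption}\label{ass:oracle}
The data $u$, $r$ and $\lambda$ are rational, and an integer $B$ with $\W\subseteq[e^{-B},1]^m$ is given in binary. For rational $n\in\R^m_+$, the number
\[
\psi(n)=\min_{w\in\W}\ \sum_{k=1}^mn_k\log w_k
\]
can be computed within $\epsilon$ in time polynomial in the input length, the length of $n$, and $\log(1/\epsilon)$.
\end{assumption}

\section{Policy evaluation through flows.}\label{sec:PE}
In this section $\W\subseteq[e^{-B},1]^m$ is any compact set. We bound the logarithm of the return from below by a function that is concave in the decision variables and affine in $\log w$.

For each pair $(s,a)$, let $O_{sa}$ consist of the \emph{moves} $o=(s',k)$ with $u^k_{sas'}>0$, together with a move $\stp$ if $r_{sa}>0$. Their weights are
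\[
\gamma_{sa(s',k)}(w)=\lambda u^k_{sas'}w_k,\qquad \gamma_{sa\,\stp}(w)=r_{sa}.
\]
For $v\in\R^{\X}$, put $v_{(s',k)}=v_{s'}$ and $v_{\stp}=1$. The Bellman recursion of a stationary policy then reads
\[
v_s=\sum_{a}\pi_{sa}\sum_{o\in O_{sa}}\gamma_{sao}(w)\,v_o .
\]
Given numbers $y_{sao}\ge0$, write $y_{sa}=\sum_oy_{sao}$ and $y_s=\sum_ay_{sa}$. We call $y$ a \emph{flow} if
\begin{equation}\label{eq:flow}
y_{s'}=\mathbf 1\{s'=s_0\}+\sum_{s,a,k}y_{sa(s',k)},\qquad\forall\,s'\in\X .
\end{equation}
Let $Y$ be the polyhedron of flows. Unlike the usual set of occupancy measures, $Y$ does not depend on $w$. A flow defines the stationary policy $\pi^y_{sa}=y_{sa}/y_s$, with an arbitrary action where $y_s=0$. For $w>0$ define
\begin{equation}\label{eq:Phi}
\Phi(y,w)=\sum_{s,a,o}y_{sao}\log\frac{\gamma_{sao}(w)\,y_{sa}}{y_{sao}},
\end{equation}
where the terms with $y_{sao}=0$ are zero. The function $\Phi$ is continuous. It is concave in $y$ because relative entropy is jointly convex. Moreover,
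\begin{equation}\label{eq:affine}
\Phi(y,w)=\Phi(y,\mathbf 1)+\sum_{k=1}^mn_k(y)\log w_k,\qquad n_k(y)=\sum_{s,a,s'}y_{sa(s',k)}\ge0 .
\end{equation}

\begin{lemma}\label{lem:lower}
For all $y\in Y$ and $w\in\W$, we have $R(\pi^y,w)\ge\exp\Phi(y,w)$.
\end{lemma}
\begin{proof}
Fix $\eta>0$. Let $v$ be the value function of $\pi^y$ under $P^w$ when $\eta$ is added to every reward in $\X$. Then $v>0$. If $y_s>0$, the Bellman recursion gives
\[
v_s\ \ge\sum_{a,o:\ y_{sao}>0}\frac{y_{sao}}{y_s}\cdot\frac{\gamma_{sao}(w)\,y_{sa}\,v_o}{y_{sao}} .
\]
The numbers $y_{sao}/y_s$ sum to one. Take logarithms, apply Jensen's inequality, multiply by $y_s$ and sum over $s$:
\[
\sum_sy_s\log v_s\ \ge\ \Phi(y,w)+\sum_{s,a,o}y_{sao}\log v_o .
\]
By \eqref{eq:flow}, the last sum equals $\sum_sy_s\log v_s-\log v_{s_0}$. Hence $\log v_{s_0}\ge\Phi(y,w)$. Now let $\eta\to0$.
\end{proof}

Let $V(w)=\max_{\pi\in\Pi^G}R(\pi,w)$, so that $\bar z=\min_{w\in\W}V(w)$. If no positive reward can be reached from $s_0$, all returns are zero and there is nothing to solve. We exclude this case, which a graph search detects. Following a simple path to a positive reward gives, for every $w\in\W$,
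\[
V(w)\ge z_0:=r_{\min}\,(\lambda u_{\min}e^{-B})^S .
\]
Here $r_{\min}$ is the least positive reward, and $u_{\min}$ is the minimum of $1$ and the positive coefficients. Fix an integer
\[
M\ge2+\frac1{1-\lambda}\log\frac1{(1-\lambda)^2z_0},\qquad\text{and let}\qquad Y_M=\Big\{y\in Y:\sum_sy_s\le M\Big\}.
\]

\begin{lemma}\label{lem:tight}
For every $w\in\W$ there is $y\in Y_M$ with $\Phi(y,w)=\log V(w)$.
\end{lemma}
\begin{proof}
Take a deterministic stationary policy $a(\cdot)$ that is optimal for $P^w$ \cite{Puterman}. Let $v$ be its value function and let $d_s=\sum_t\lambda^t\Pr(s_t=s)$. Put
\[
y_{sa(s)o}=d_s\,\gamma_{sa(s)o}(w)\,v_o/v_{s_0},
\]
and $y_{sao}=0$ for $a\ne a(s)$. The Bellman recursion gives $y_s=d_sv_s/v_{s_0}$. Multiplying the identity $d_{s'}=\mathbf 1\{s'=s_0\}+\lambda\sum_sd_sP^w_{sa(s)s'}$ by $v_{s'}/v_{s_0}$ gives \eqref{eq:flow}. When $y_{sao}>0$, the argument of the logarithm in \eqref{eq:Phi} is $v_s/v_o$. By \eqref{eq:flow}, the sum telescopes to $\log v_{s_0}=\log V(w)$.

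It remains to bound the total flow. Let $Q_t\in[0,1]$ be the expected reward in period $t$, and let $T=M-1$. Then $\lambda^T\le e^{-(1-\lambda)T}\le(1-\lambda)^2v_{s_0}$, and
\[
\sum_sd_sv_s=\sum_{t\ge0}(t+1)\lambda^tQ_t\le Tv_{s_0}+\sum_{t\ge T}(t+1-T)\lambda^t=Tv_{s_0}+\frac{\lambda^T}{(1-\lambda)^2}\le Mv_{s_0}.\qedhere
\]
\end{proof}

By \eqref{eq:affine}, the worst case of $\Phi$ over $\W$ is the concave function
\begin{equation}\label{eq:F}
F(y)=\min_{w\in\W}\Phi(y,w)=\Phi(y,\mathbf 1)+\psi(n(y)).
\end{equation}
In the flow variables, the uncertain transitions thus enter in the same way as uncertain rewards. Lemma \ref{lem:lower} shows that, for any uncertainty set,
\begin{equation}\label{eq:chain}
\exp F(y)\le z(\pi^y)\le z^*\le\bar z,\qquad\forall\,y\in Y.
\end{equation}

\section{Min-max duality.}\label{sec:duality}
For geometric sets, all the inequalities in \eqref{eq:chain} can be made tight.

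\begin{theorem}\label{th:duality}
Let $\W$ be geometric. In every MDP driven by $\W$, there are a stationary policy $\pi^*$ and a point $w^*\in\W$ such that
\begin{equation}\label{eq:saddle}
R(\pi,w^*)\le R(\pi^*,w^*)\le R(\pi^*,w),\qquad\forall\,\pi\in\Pi^G,\ \forall\,w\in\W .
\end{equation}
In particular $z(\pi^*)=z^*=\bar z$. Unless all returns are zero,
\begin{equation}\label{eq:program}
\log z^*=\max_{y\in Y}F(y)=\max_{y\in Y_M}F(y),
\end{equation}
and $\pi^y$ is an optimal robust policy for every maximizer $y$.
\end{theorem}
\begin{proof}
Let $K$ be the convex hull of $\log\W$. It is compact, and $K\subseteq\XX$ because $\XX$ is convex. The function $(y,x)\mapsto\Phi(y,e^x)$ is continuous on $Y_M\times K$, concave in $y$ and affine in $x$. Both sets are nonempty, compact and convex, so the minimax theorem \cite{Sion} gives a saddle point $(y^*,x^*)$. Since $x^*\in\XX$, there is $w^*\in\W$ with $\log w^*\le x^*$. Then
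\[
F(y^*)\ \ge\ \Phi(y^*,e^{x^*})=\max_{y\in Y_M}\Phi(y,e^{x^*})\ \ge\ \max_{y\in Y_M}\Phi(y,w^*)\ \ge\ \log V(w^*)\ \ge\ \log\bar z .
\]
The first inequality holds because $x^*$ minimizes over $K\supseteq\log\W$. The second follows from \eqref{eq:affine}, and the third from Lemma \ref{lem:tight}. Together with \eqref{eq:chain}, this proves \eqref{eq:program} and the claim about maximizers. It also gives $z(\pi^{y^*})=V(w^*)$, which is \eqref{eq:saddle} for $\pi^*=\pi^{y^*}$.
\end{proof}

The observed transitions do carry information about $w$. The theorem shows that using this information cannot improve the worst case.

\section{Policy improvement for geometric uncertainty set.}\label{sec:PI}
The algorithm maximizes $F$ over $Y_M$ and returns the policy $\pi^y$.

\begin{theorem}\label{th:algo}
Let $\W$ be geometric and let $\epsilon\in(0,1)$. Under Assumption \ref{ass:oracle}, we can compute a stationary policy $\pi$ and a number $\hat z$, given by its logarithm, such that
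\[
(1-\epsilon)\,z^*\le\hat z\le z(\pi).
\]
The running time is polynomial in the binary length of the input and in $\log(1/\epsilon)$.
\end{theorem}
\begin{proof}
We can choose $M$ of polynomial length, since $\log(1/z_0)$ is at most $SB$ plus a polynomial in the input length. By \eqref{eq:Phi}, we can also find an integer $C$ of polynomial length with $|F|\le C$ on $Y_M$. By \eqref{eq:F} and Assumption \ref{ass:oracle}, we can evaluate $F$ at a rational point to any accuracy in polynomial time.

Linear programming gives the affine hull of $Y_M$, and a relative ball in $Y_M$ whose center and radius have polynomial length. In coordinates on this affine hull, consider the convex body
\[
G=\{(y,\tau):\ y\in Y_M,\ -C-1\le\tau\le F(y)\}.
\]
It contains $Y_M\times[-C-1,-C]$, so we know an inner ball and an outer ball. Evaluating $F$ gives a weak membership oracle. For such a body, the ellipsoid method weakly maximizes a linear function in polynomial time \cite[Section 4.3]{GLS}. We maximize $\tau$ with an accuracy of polynomially many bits, and move the output slightly toward the center of the inner ball so that it lies in $G$. This gives a rational point $(y,\tau)\in G$ with $\tau\ge\max_{Y_M}F-\epsilon$. Return $\pi^y$ and $\hat z=e^\tau$. The bounds follow from \eqref{eq:chain} and \eqref{eq:program}.
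\end{proof}

A fixed stationary policy turns the model into an MDP with one action that is still driven by $\W$. Theorem \ref{th:algo} therefore also solves the policy evaluation problem. When $\log\W$ is a rational polytope, $\psi$ is the value of a linear program and Assumption \ref{ass:oracle} holds.

\subsection{Complexity for likelihood regions.}
\begin{corollary}\label{cor:lik}
The conclusions of Theorems \ref{th:duality} and \ref{th:algo} hold for every MDP driven by the likelihood region \eqref{eq:lik}, with the counts and the rational radius $\delta>0$ written in binary.
\end{corollary}
\begin{proof}
The region is geometric by Proposition \ref{prop:examples}. Delete the parameters $w_{i\omega}$, $\omega\in\Omega$, whose count is zero; these form the set $Z$ of Section \ref{sec:model}. Let $N$ be the total count and $\hat w$ the vector of empirical frequencies. The set $\log\W_\delta$ is convex by Proposition \ref{prop:examples}. All terms of $\ell$ are nonpositive, so $\log w_{i\omega}\ge\ell^*-\delta\ge-N\log(|\Omega|+1)-\delta$ for each remaining parameter. This gives $B$. Lowering a parameter can only raise the failure probabilities, so $\log\W_\delta$ contains the box $\log\hat w-[0,\delta/N]^m$. Weak membership is tested by evaluating the defining inequalities. Hence $\psi$ can be computed by \cite[Section 4.3]{GLS}, and Assumption \ref{ass:oracle} holds.
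\end{proof}

The program is explicit in this case. The constraint $\ell(e^x)\ge\ell^*-\delta$ is convex and strictly feasible. Dualize it with a multiplier $\eta$, and put $g_{i\omega}=\eta N_{i\omega}-n_{i\omega}$, where $n_{i\dagger}=0$, and $g_i=\sum_{\omega\in\Omega\cup\{\dagger\}}g_{i\omega}$. Then
\[
\psi(n)=\max_{\eta\ge0:\ g\ge0}\ \Big\{\eta(\ell^*-\delta)+\sum_i\sum_{\omega\in\Omega\cup\{\dagger\}}g_{i\omega}\log\frac{g_i}{g_{i\omega}}\Big\}.
\]
Thus \eqref{eq:program} is a single relative entropy program in the flow and one additional scalar.

\section{Properties of optimal robust policies.}\label{sec:properties}
\subsection{Amount of randomization.}
Optimal policies can be chosen deterministic for $r$-rectangular sets \cite{GG}. Example \ref{ex:gap} shows that geometric sets may require randomization. The amount is bounded by the dimension of the uncertainty.

\begin{proposition}\label{prop:random}
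Let $\W$ be geometric, and let $d$ be the dimension of the affine hull of $\log\W$. Some optimal stationary policy gives positive probability to at most $S+d$ state-action pairs.
\end{proposition}
\begin{proof}
Let $y^*$ maximize $F$. For $\alpha\ge0$, indexed by the pairs with $y^*_{sa}>0$, put $y(\alpha)_{sao}=\alpha_{sa}y^*_{sao}$. Then $\Phi(y(\alpha),w)$ is linear in $\alpha$ and affine in $\log w$. Hence $d$ linear equations in $\alpha$ express that $\Phi(y(\alpha),w)-\Phi(y^*,w)$ is constant on $\W$. Maximize this constant subject to these equations, \eqref{eq:flow} and $\alpha\ge0$. The constant equals $F(y(\alpha))-F(y^*)\le0$, so $\alpha=\mathbf 1$ is optimal.

This linear program has an optimal vertex $\alpha$, and $y(\alpha)$ also maximizes $F$. Let $\X'$ be the set of states with $y(\alpha)_s>0$. The columns of the positive variables are linearly independent, and they vanish in the rows \eqref{eq:flow} of the states outside $\X'$. So there are at most $|\X'|+d$ of them. Use one action in each remaining state.
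\end{proof}

\subsection{Necessity of the geometric condition.}
Theorem \ref{th:duality} cannot be extended to any other set of positive parameters.

\begin{theorem}\label{th:converse}
Let $\W\subseteq(0,1]^m$ be compact and not geometric. Fix a rational $\lambda\in(0,1)$.
\begin{enumerate}
\item Some MDP driven by $\W$ has $z^*<\bar z$.
\item For every $C$, some MDP driven by $\W$ has $z^*>C\sup_{\pi\in\Pi}z(\pi)$.
\item Given an MDP with one action that is driven by a product of copies of $\W$, it is NP-hard to approximate $z^*$ within any constant factor.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:converse}. It uses the freedom in \eqref{eq:model} to attach one parameter to transitions with different destinations. The factor model of \cite{GG} does not allow this, which explains why $r$-rectangular sets can be tractable there without being geometric.

\section{General convex uncertainty sets.}\label{sec:convex}
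We now approximate ordinary convex sets by geometric ones. In this section $\W$ is a rational polytope given by linear inequalities, possibly with auxiliary variables. The hardness statements are proved in Appendix \ref{app:hard}.

\subsection{Probabilities known up to a factor.}\label{sec:specht}
Here we make no assumption on the coupling, and the kernels may be stochastic. Fix a rational $\kappa>1$. We say that $\W\subseteq(0,1]^m$ has \emph{ratio} $\kappa$ if $w\le\kappa w'$ for all $w,w'\in\W$. Specht's ratio \cite{Specht} is the largest quotient of an arithmetic mean and the corresponding geometric mean of $1$ and $\kappa$:
\[
\sigma(\kappa)=\max_{\theta\in[0,1]}\frac{1+(\kappa-1)\theta}{\kappa^\theta}.
\]
Hoeffding's lemma gives $\log\sigma(\kappa)\le(\log\kappa)^2/8$. For instance, $\sigma(1.2)<1.005$ and $\sigma(2)<1.062$.

\begin{theorem}\label{th:specht}
Let $\W$ have ratio $\kappa$.
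\begin{enumerate}
\item In time polynomial in the input length and $\log(1/\epsilon)$, we can compute a stationary policy $\pi$ and a number $\hat z$ with
\[
(1-\epsilon)\,z^*_{\lambda/\sigma(\kappa)}\ \le\ (1-\epsilon)\,\bar z_{\lambda/\sigma(\kappa)}\ \le\ \hat z\ \le\ z_\lambda(\pi)\ \le\ z^*_\lambda .
\]
\item For every fixed $c\in[1,\sigma(\kappa))$ and every fixed rational $\lambda$, it is NP-hard to compute a number $\hat z$ with $\frac12z^*_{\lambda/c}\le\hat z\le z^*_\lambda$. This holds even with one action and stochastic kernels.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of the first statement]
Let $l_k=\min_{w\in\W}w_k$. Write each $w\in\W$ as $w_k=l_k(1+(\kappa-1)\theta_k)$ with $\theta_k\in[0,1]$, and put $\tilde w_k=l_k\kappa^{\theta_k}$. Then
\[
\tilde w\le w\le\sigma(\kappa)\,\tilde w .
\]
The vector $\log\tilde w$ is an affine function of $w$. Hence $\tilde\W=\{\tilde w:w\in\W\}$ is geometric, and it satisfies Assumption \ref{ass:oracle} by linear programming. The rows of $P^{\tilde w}$ sum to at most one. By Lemma \ref{lem:poly}, for every policy,
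\[
R_{\lambda/\sigma(\kappa)}(\pi,w)\le R_\lambda(\pi,\tilde w)\le R_\lambda(\pi,w).
\]
The left inequality and Theorem \ref{th:duality} show that the optimal robust value for $\tilde\W$ is at least $\bar z_{\lambda/\sigma(\kappa)}$. Apply Theorem \ref{th:algo} to $\tilde\W$. By the right inequality, its certificate $\hat z$ is also valid for $\W$.
\end{proof}

Replacing $\lambda$ by $\lambda/c$ lowers any return by at most $\sum_tt\lambda^t\log c\le(\log c)/(1-\lambda)^2$. Therefore
\[
(1-\lambda)\Big(\bar z-\sup_{\pi\in\Pi}z(\pi)\Big)\le\frac{(\log\kappa)^2}{8(1-\lambda)} .
\]
The duality gap and the benefit of memory are thus of second order in the relative width of the set. The bound is informative when $(\log\kappa)^2$ is small compared with $1-\lambda$.

\medskip
\noindent\textbf{Comparison with the rectangular hull.} The rectangular hull makes an error of first order. Take a chain of $m$ steps with survival probabilities $w_k\in[l,\kappa l]$, a reward of $1$ at the end, and the budget $\sum_k(\kappa l-w_k)\le(\kappa-1)l$. The robust value is $\lambda^ml(\kappa l)^{m-1}$, while the hull gives $(\lambda l)^m$. So the hull certifies $z^*_{\lambda/c}$ only if $c\ge\kappa^{1-1/m}$.

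\subsection{Total variation balls with coupled radii.}
Our last result does not depend on the horizon or on the size of the set. We say that $\W$ is \emph{solid around} a given rational point $\hat w\in\W$ if $\min(w,\hat w)\in\W$ for all $w\in\W$. In words, probability that the adversary can displace can also be sent to the failure state.

For an example, take a nominal kernel $\hat P$, and measure the total variation distance between $P_{sa}$ and $\hat P_{sa}$ as distributions on $\X\cup\{\dagger\}$. Require the vector of these distances to lie in a down-closed polytope. This covers a global $\ell_1$ ball and budgets shared by groups of states. The resulting set is solid, because replacing $P$ by $\min(P,\hat P)$ on $\X$ increases none of the distances.

Define the \emph{loss} $L(\pi,w)=1-(1-\lambda)R(\pi,w)\in[0,1]$, and let $L^*=1-(1-\lambda)z^*$. When all rewards in $\X$ equal $1$, the loss is the discounted probability of failure.

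\begin{theorem}\label{th:tv}
Let $\W$ be solid around $\hat w$.
\begin{enumerate}
\item In time polynomial in the input length and $\log(1/\epsilon)$, we can compute a stationary policy $\pi$ and a number $\hat L$ with
\[
L^*\le\max_{w\in\W}L(\pi,w)\le\hat L\le\frac e{e-1}\,(L^*+\epsilon).
\]
\item For every fixed $c\in[1,e/(e-1))$ there is $\epsilon>0$ such that it is NP-hard to compute a number in $[L^*,c(L^*+\epsilon)]$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of the first statement]
By Lemma \ref{lem:poly}, the adversary may be restricted to $w\le\hat w$. Delete the coordinates with $\hat w_k=0$, and let $\HH=\{h\in[0,1]^m:\hat w(1-h)\in\W\}$. This is a polytope, so $\tilde\W=\{\hat we^{-h}:h\in\HH\}$ is geometric and satisfies Assumption \ref{ass:oracle}. Its points lie below $\hat w$, so they define valid kernels.

Fix $\pi\in\Pi^G$. By Lemma \ref{lem:poly}, $(1-\lambda)R(\pi,\hat wg)=\sum_{n\in\N^m}\mu_ng^n$ for $g\in[0,1]^m$, where $\mu_n\ge0$. Taking $g=\mathbf 1$ shows that $\sum_n\mu_n\le1$. Thus
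\[
L(\pi,\hat wg)=\Big(1-\sum_n\mu_n\Big)+\sum_n\mu_n(1-g^n).
\]
For $h\in[0,1]^m$ and $n\in\N^m$,
\[
1-e^{-n\cdot h}\ \le\ 1-(1-h)^n\ \le\ \min(1,n\cdot h)\ \le\ \frac e{e-1}\,(1-e^{-n\cdot h}).
\]
It follows that $L(\pi,\hat we^{-h})\le L(\pi,\hat w(1-h))\le\frac e{e-1}L(\pi,\hat we^{-h})$. In particular, the optimal loss for $\tilde\W$ is at most $L^*$. Apply Theorem \ref{th:algo} to $\tilde\W$, and put $\hat L=\frac e{e-1}(1-(1-\lambda)\hat z)$.
\end{proof}

\section{Conclusion.}
Rectangularity makes robust MDPs tractable by letting the adversary decide state by state. We have shown that convexity in the logarithms of the transition probabilities gives a second mechanism, which allows coupling across all states. It yields strong duality, stationary optimal policies and a concave program of polynomial size. When parameters can be shared freely, it is the exact condition for the first two properties. It solves joint likelihood regions at every radius when failure is possible, and it attains the best possible constants in two approximation problems for convex sets. Our exact results need the failure state, and the guarantee of Theorem \ref{th:specht} weakens as $\lambda$ approaches one. It would be interesting to know whether a mixing time can replace the horizon in that guarantee.

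\appendix
\section{Proof of Theorem \ref{th:converse}.}\label{app:converse}
The set $\XX$ is closed and not convex. Hence there are distinct $p,q\in\XX$ such that the open segment between them does not meet $\XX$. Since $\XX$ is closed upward,
\begin{equation}\label{eq:ends}
x\in\log\W,\quad t\in[0,1],\quad x\le p+t(q-p)\qquad\Longrightarrow\qquad t\in\{0,1\}.
\end{equation}
We use two further facts.

\emph{Separation.} Let $A$ be a finite set of vectors, and suppose that $x$ lies below no point of the convex hull of $A$. Separating $x$ from the closed convex set of points that do lie below this hull gives a vector $n\ge0$ with $n\cdot x>\max_{a\in A}n\cdot a$. The inequality is strict, so $n$ can be taken rational, and then integral.

\emph{Chains.} Let $n\in\N^m$, $c\in(0,1]$ and $T>\sum_kn_k$. There is a path of $T$ transitions of the form \eqref{eq:model} that is completed with probability $c\,w^n$ and otherwise ends in failure. It has $n_k$ transitions of probability $w_k$, one of probability $c$, and the rest of probability $1$.

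\medskip
\noindent\textbf{First statement.} We claim that for every $x\in\log\W$ there is $n\in\N^m$ with
\begin{equation}\label{eq:beat}
e^{n\cdot x}>\tfrac12\big(e^{n\cdot p}+e^{n\cdot q}\big).
\end{equation}
If $x$ lies below no point of the segment $[p,q]$, this follows by separation. Otherwise, by \eqref{eq:ends} and symmetry, we may assume that $x\le p$. There is then a coordinate $k$ with $x_k=p_k>q_k$. Indeed, if there were none, we would have $x\le p+t(q-p)$ for small $t>0$, contrary to \eqref{eq:ends}. The $k$-th unit vector satisfies \eqref{eq:beat}, which proves the claim.

By compactness, a finite set $\NN$ of vectors $n$ suffices for all $x\in\log\W$. For $n\in\NN$ define
\[
f_n(w)=\frac{2a\,w^n}{e^{n\cdot p}+e^{n\cdot q}},
\]
where $a>0$ is small enough that every coefficient is at most $1$. By \eqref{eq:beat} and compactness, $b:=\min_{w\in\W}\max_{n\in\NN}f_n(w)>a$. Choose $w',w''\in\W$ with $w'\le e^p$ and $w''\le e^q$. Then
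\begin{equation}\label{eq:avg}
f_n(w')+f_n(w'')\le2a,\qquad\forall\,n\in\NN .
\end{equation}
Consider a gadget with an entry state and an exit state. Action $n\in\NN$ at the entry starts a chain that reaches the exit with probability $f_n(w)$. All chains have the same length $T$, and the actions inside a chain have no effect. Pay a single reward of $1$ at the exit. Then $\bar z=\lambda^Tb$. By \eqref{eq:avg}, every policy earns at most $\lambda^Ta$ under one of $w'$ and $w''$. Hence $z^*<\bar z$.

\medskip
\noindent\textbf{Second statement.} Put $J$ copies of the gadget in series, all driven by the same $w$, and pay the reward only at the last exit. A stationary policy succeeds with probability $\prod_{j=1}^Jg_j(w)$, where each $g_j$ is a convex combination of the functions $f_n$. By \eqref{eq:avg}, $g_j(w')g_j(w'')\le a^2$. So the policy succeeds with probability at most $a^J$ under one of $w'$ and $w''$.

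A history-dependent policy can instead draw $n$ uniformly from $\NN$ at the first entry and repeat it in every copy. For every $w\in\W$ it succeeds with probability at least $b^J/|\NN|$. The ratio $(b/a)^J/|\NN|$ is unbounded in $J$.

\medskip
\noindent\textbf{Third statement.} We reduce from positive one-in-three satisfiability, which is NP-complete \cite{Schaefer}. An instance is a list of $K$ triples of Boolean variables. The question is whether some assignment makes exactly one variable true in each triple.

Let $X_0=\{x\in\log\W:x\le p\}$ and $X_1=\{x\in\log\W:x\le q\}$. These sets are nonempty and compact. They are disjoint by \eqref{eq:ends} with $t=1/2$. Call $x\in\log\W$ \emph{true} if it is strictly closer to $X_1$ than to $X_0$, and \emph{false} otherwise.

Let $A=\{(q,p,p),(p,q,p),(p,p,q)\}$, and let $D\subseteq\R^{3m}$ be the set of points below the convex hull of $A$. By \eqref{eq:ends}, a triple in $D\cap(\log\W)^3$ has one member in $X_1$ and two in $X_0$. All nearby triples therefore have exactly one true member. Let $\mathcal B$ be the closure of the set of triples in $(\log\W)^3$ that do not have exactly one true member. Then $\mathcal B$ is compact and disjoint from $D$.

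For each $\xi\in\mathcal B$, separation gives $n\in\N^{3m}$ and a rational $c>0$ such that the function $f(\zeta)=c\,e^{n\cdot\zeta}$ is at most $1$ on $D$ and exceeds $1$ at $\xi$. By compactness, there are a finite family $\mathcal F$ of such functions and a number $\rho>1$ with $\max_{f\in\mathcal F}f\ge\rho$ on $\mathcal B$. Fix a rational $a>0$ and a length $T$ such that each $af$, $f\in\mathcal F$, is realized by a chain of $T$ transitions. All these objects depend only on $\W$.

Given an instance, use one copy of $\W$ for each variable. The first transition selects a triple of the instance and a function $f\in\mathcal F$ uniformly at random. The process then runs through $J$ successive copies of the chain for $af$, on the parameters of that triple, and earns a single reward of $1$ at the end. Put $\zeta_0=\lambda^{JT+1}a^J$.

If the instance is satisfiable, choose the logarithms of the parameters in $X_1$ for the true variables and in $X_0$ for the others. Every triple then lies in $D$, so $z^*\le\zeta_0$. If it is not satisfiable, every choice of parameters puts some triple in $\mathcal B$, so $z^*\ge\zeta_0\rho^J/(K|\mathcal F|)$. Taking $J=O(\log K)$ makes the gap larger than any given constant. \qed

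\section{Proofs of the hardness statements in Section \ref{sec:convex}.}\label{app:hard}
\subsection{Proof of the second statement of Theorem \ref{th:specht}.}
We reduce from label cover. The use of two-prover games to prove hardness for nonconvex optimization over polytopes goes back to \cite{BR}. An instance has a bipartite graph with sides $U,U'$ and edge set $E$, alphabets $\Sigma,\Sigma'$, and a map $\phi_e:\Sigma\to\Sigma'$ for each edge. A labeling satisfies the edge $e=(i,j)\in U\times U'$ if $\phi_e$ sends the label of $i$ to the label of $j$. For every $\eta>0$ there are fixed alphabets for which it is NP-hard to distinguish the following two cases \cite{ALMSS,Raz}: some labeling satisfies all edges, or no labeling satisfies more than a fraction $\eta$ of them.

Since $c<\sigma(\kappa)$, we can choose a rational $\theta\in(0,1)$ and $\eta>0$ such that
\[
c':=\frac{1+(\kappa-1)\theta}{\kappa^\theta}\,e^{-(\kappa-1)^2\eta/4}>c .
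\]
Write $\theta=a/b$ with integers $a$ and $b$. Let $\Gamma$ be the set of maps $\Sigma'\to\{1,\dots,b\}$, and let $T=|\Gamma|$. We take $b$ large enough that $(c'/c)^T>4c$. All these quantities are constants.

Let $\mathcal Q$ be the polytope of families of distributions, $p_i$ on $\Sigma$ for $i\in U$ and $p_j$ on $\Sigma'$ for $j\in U'$, such that $p_j$ is the image of $p_i$ under $\phi_e$ for every edge $e=(i,j)$. If $\mathcal Q$ is empty, no labeling satisfies all edges, and linear programming detects this. Otherwise put $l=1/(1+\kappa)$. For $j\in U'$ and $g\in\Gamma$, define
\[
t_{jg}=\sum_{\beta\in\Sigma'}p_j(\beta)\,\mathbf 1\{g(\beta)\le a\},\qquad w_{jg}=l\,\big(1+(\kappa-1)t_{jg}\big).
\]
The parameters are the numbers $w_{jg}$ and $1-w_{jg}$, and $\W$ is their range as $p$ varies in $\mathcal Q$. They all lie in $[l,\kappa l]$, so $\W$ has ratio $\kappa$.

The first transition of the MDP selects the endpoint $j\in U'$ of a uniformly random edge. The process then takes one step for each $g\in\Gamma$. It continues with probability $w_{jg}$, and with probability $1-w_{jg}$ it enters an ordinary absorbing state with zero reward. After the last step it earns a single reward of $1$ and is absorbed. The kernels are stochastic, and
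\[
R_\lambda(w)=\lambda^{T+1}\,\E_j\prod_{g\in\Gamma}w_{jg}.
\]

Suppose that some labeling satisfies all edges. Its point masses lie in $\mathcal Q$. For each $j$, we then have $t_{jg}=1$ for a fraction $\theta$ of the maps $g$, and $t_{jg}=0$ for the others. Hence $z^*_\lambda\le\zeta_0:=\lambda^{T+1}(l\kappa^\theta)^T$.

Suppose that no labeling satisfies more than a fraction $\eta$ of the edges, and fix $p\in\mathcal Q$. Drawing the labels independently from $p$ satisfies the edge $(i,j)$ with probability $\|p_j\|_2^2$. So $\E_j\|p_j\|_2^2\le\eta$, and $\|p_j\|_2^2\le2\eta$ with probability at least $1/2$. For such a vertex $j$ and a uniform $g$, the variable $t_{jg}$ has mean $\theta$ and variance $\theta(1-\theta)\|p_j\|_2^2\le\eta/2$. The second derivative of $t\mapsto\log(1+(\kappa-1)t)$ is at least $-(\kappa-1)^2$ on $[0,1]$. Therefore
\[
\frac1T\sum_{g\in\Gamma}\log w_{jg}\ \ge\ \log\big(l(1+(\kappa-1)\theta)\big)-\frac{(\kappa-1)^2\eta}4=\log(l\kappa^\theta c').
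\]
It follows that
\[
\tfrac12z^*_{\lambda/c}\ \ge\ \tfrac14(\lambda/c)^{T+1}(l\kappa^\theta c')^T=\zeta_0\,\frac{(c'/c)^T}{4c}>\zeta_0 .
\]
Comparing $\hat z$ with a fixed rational number between $\zeta_0$ and this lower bound distinguishes the two cases. \qed

\subsection{Proof of the second statement of Theorem \ref{th:tv}.}
Consider $m$ subsets of a finite universe and an integer $k$. For every $\eta>0$, it is NP-hard to distinguish the case in which some $k$ subsets cover the universe from the case in which any $k$ subsets cover at most a fraction $1-1/e+\eta$ of it \cite{Feige}.

Let $\W=\{w\in[0,1]^m:\sum_j(1-w_j)\le k\}$, which is solid around $\mathbf 1$. The first transition selects an element of the universe uniformly, and $m$ steps follow. Step $j$ is survived with probability $w_j$ if the element lies in subset $j$, and with probability $1$ otherwise. The process then remains in an absorbing state of $\X$. All rewards in $\X$ equal $1$, and $\lambda=1-\eta/(m+1)$.

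Let $f(w)$ be the probability of failure. Failure can only occur by period $m+1$, so the loss lies between $(1-\eta)f(w)$ and $f(w)$. The number $f(w)$ is the expected fraction covered when each subset $j$ is chosen independently with probability $1-w_j$. By pipage rounding \cite{AS}, its maximum over $\W$ is attained at an integral point. Hence $L^*\ge1-\eta$ in the first case, and $L^*\le1-1/e+\eta$ in the second. For small $\eta$ and $\epsilon$ we have $c(1-1/e+\eta+\epsilon)<1-\eta$, so the two cases can be distinguished. \qed

\end{document}
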